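# Non-Existence of Universal Abelian Groups in Singular Cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show in ZFC that if $\mu^+<\mathrm{cf}(\lambda)$ and $\lambda<\mu^{\aleph_0}$, then no reduced torsion free abelian group of cardinality $\lambda$ is universal. Shelah proved this for regular $\lambda$; the published arguments for singular $\lambda$ assume bounds on covering numbers. If moreover $\lambda\ge 2^{\aleph_0}$, the same holds for separable $p$-groups and for $\aleph_1$-free groups. In that case the least size of a universal family of reduced torsion free groups, or of separable $p$-groups, is exactly $\mathrm{cf}([\lambda^{\aleph_0}]^{\lambda},\subseteq)$.

## §0 Introduction

All groups are abelian, and embeddings need not be pure. For a class $\mathfrak K$ of groups, $\mathfrak K_\lambda$ consists of its members of cardinality $\lambda$. Let $\mathrm{univ}(\mathfrak K_\lambda)$ be the least size of a family in $\mathfrak K_\lambda$ such that each group in $\mathfrak K_\lambda$ embeds into a member of the family. Thus $\mathfrak K_\lambda$ has a universal member when this number is $1$.

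We consider the class $\mathfrak K^{\rm rtf}$ of reduced torsion free groups, the class $\mathfrak K^{{\rm rs}(p)}$ of reduced separable $p$-groups, and the class $\mathfrak K^{\aleph_1\text{-free}}$. In Shelah's division of the cardinals [Sh:622], the cases which concern us are:

*Case 2*: $\aleph_0<\lambda<2^{\aleph_0}$.

*Case 3*: $2^{\aleph_0}+\mu^+<\lambda<\mu^{\aleph_0}$ and $\lambda$ is regular.

*Case 4*: $2^{\aleph_0}+\mu^+<\lambda<\mu^{\aleph_0}$ and $\lambda$ is singular.

Kojman and Shelah [KjSh:455] used club guessing to rule out universal groups under pure embeddings in Case 3. Shelah treated arbitrary embeddings in [Sh:552], under a pcf assumption. In [Sh:622] he proved in ZFC that $\mathfrak K^{\rm rtf}_\lambda$ has no universal member in Cases 2 and 3, and that the other two classes have none in Case 3 above $\beth_\omega$.

The arguments for Case 4 go back to [KjSh:409] and [KjSh:447]. They work at a regular $\theta\in(\mu^+,\lambda)$ and assume a bound such as $\mathrm{cov}(\lambda,\theta^+,\theta^+,\theta)<\mu^{\aleph_0}$; see [Sh:552, §8], [Sh:622, §0] and [Sh:820, 1.1]. A suitable $\theta$ exists if $\lambda<\aleph_\lambda$, but in general its existence is an additional hypothesis.

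Here we remove the regularity of $\lambda$ from Shelah's theorem, with no pcf assumption in its place:

$(*)$ *If $\mu^+<\mathrm{cf}(\lambda)$ and $\lambda<\mu^{\aleph_0}$, then $\mathfrak K^{\rm rtf}_\lambda$ has no universal member.*

$(**)$ *If also $2^{\aleph_0}\le\lambda$, then*
$$\mathrm{univ}(\mathfrak K^{\aleph_1\text{-free}}_\lambda)\ \ge\ \mathrm{univ}(\mathfrak K^{\rm rtf}_\lambda)=\mathrm{univ}(\mathfrak K^{{\rm rs}(p)}_\lambda)=\mathrm{cf}([\lambda^{\aleph_0}]^\lambda,\subseteq)\ >\ \lambda .$$

This settles Case 4 for every cofinality above $\mu^+$.

The difficulty is the following. Let $\lambda=\sup_{i<\tau}\lambda_i$, where $\tau=\mathrm{cf}(\lambda)<\lambda$. A group of cardinality $\lambda$ has a filtration of length $\tau$, but an embedding may send any given $\tau$ elements into the first piece. The invariants of Kojman and Shelah are then lost.

We therefore put $\lambda_i^+$ candidates in the $i$-th place. All but boundedly many of them must land outside the $i$-th piece, so every large enough $g\in\prod_{i<\tau}\lambda_i^+$ selects a good copy of their configuration. No $\lambda$ functions are cofinal in this product. However, the group has to know only the restrictions of $g$ to the club guessing sets, and pcf theory allows us to keep the number of these down to $\lambda$.

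This is done in §1, and §2 applies it to groups.

One would like to weaken $\mu^+<\mathrm{cf}(\lambda)$ to $\mu^+<\lambda$, and so settle all of Case 4. We do not achieve this. In §3 we show that a counterexample would have to be a fixed point of the aleph function, of cofinality at most $\mu^+$, at which both the covering hypothesis and a hypothesis on almost disjoint families fail.

*Notation*: $\mu,\lambda,\theta,\tau$ are infinite cardinals. We let $\chi$ be a large enough regular cardinal and $<^*_\chi$ a well order of $\mathcal H(\chi)$. The cardinal $\mathrm{cov}(\lambda,\theta^+,\theta^+,\theta)$ is the least size of a family $\mathcal P\subseteq[\lambda]^{\le\theta}$ such that each member of $[\lambda]^{\le\theta}$ is covered by fewer than $\theta$ members of $\mathcal P$.

## §1 Guessing labels in cardinals of large cofinality

We first isolate the combinatorial statement which the groups will use. Its proof needs no assumption on cardinal exponentiation.

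**1.1 Definition.** 1) A *$\mu$-system* in a set $Z$ is a sequence $\langle W_v:v\in V\rangle$ of pairwise disjoint subsets of $Z$, each of cardinality $\le\mu$.

2) $\mathrm{Lab}(\lambda,\mu)$ says that there are a set $V$ of cardinality $\lambda$ and families $\mathcal F\subseteq{}^\mu V$ and $\mathcal D\subseteq{}^\lambda\mu$, each of cardinality $\le\lambda$, with the following property. For every $\mu$-system $\langle W_v:v\in V\rangle$ in $\lambda$ there are $x\in\mathcal F$ and $d\in\mathcal D$ such that
$$j<\mu\ \text{ and }\ w\in W_{x(j)}\quad\Longrightarrow\quad d(w)=j .$$

3) Let $\kappa$ be regular and uncountable. A model $M\prec(\mathcal H(\chi),\in,<^*_\chi)$ is *$\kappa$-presentable* if $|M|=\kappa$, $\kappa+1\subseteq M$, and $M$ is the union of a continuous elementary chain $\langle M_\varepsilon:\varepsilon<\kappa\rangle$ with $\langle M_\zeta:\zeta\le\varepsilon\rangle\in M_{\varepsilon+1}$. Every member of $\mathcal H(\chi)$ belongs to such a model.

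We use two theorems of Shelah's pcf theory [Sh:g].

**1.2 Fact.** 1) Let $\nu$ be a singular cardinal of uncountable cofinality. Then there is a club $c$ of $\nu$, of order type $\mathrm{cf}(\nu)$ and consisting of cardinals above $\mathrm{cf}(\nu)$, such that $\max\mathrm{pcf}\{\rho^+:\rho\in c\}=\nu^+$.

2) Let $\mathfrak a$ be an infinite set of regular cardinals and let $|\mathfrak a|<\kappa=\mathrm{cf}(\kappa)<\min\mathfrak a$. Then there is $F_{\mathfrak a}\subseteq\prod\mathfrak a$, of cardinality $\le\max\mathrm{pcf}(\mathfrak a)$, such that
$$\langle\sup(M\cap\theta):\theta\in\mathfrak a\rangle\in F_{\mathfrak a}$$
for every $\kappa$-presentable $M$ with $\mathfrak a\in M$.

*Proof.* 1) By [AbMg, Theorem 2.23] there is a club for which the product of the successors has true cofinality $\nu^+$ modulo the bounded sets. The pcf generator for $\nu^+$ then contains a final segment of these successors. Pass to that final segment.

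2) This follows from [AbMg, §5, Corollary 5.9]. For each $\sigma\in\mathrm{pcf}(\mathfrak a)$ take the $<^*_\chi$-first universal sequence $\langle f^\sigma_\alpha:\alpha<\sigma\rangle$ which is minimally obedient at cofinality $\kappa$. The corollary says that the displayed function is the pointwise maximum of finitely many of the $f^\sigma_\alpha$. Let $F_{\mathfrak a}$ consist of all such maxima. $\square_{1.2}$

The next claim is Shelah's club guessing argument. We give the proof because the guessing sets have to lie inside prescribed clubs.

**1.3 Claim.** *Let $\mu^+<\tau=\mathrm{cf}(\tau)$. For each $\gamma<\tau$ of cofinality $\mu^+$ let $e_\gamma$ be a club of $\gamma$ of order type $\mu^+$. Then there is a family $\mathcal C$ such that:*

*(a) $|\mathcal C|\le\tau$;*

*(b) each $C\in\mathcal C$ has order type $\mu$ and is contained in some $e_\gamma$;*

*(c) each club of $\tau$ contains a member of $\mathcal C$.*

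*Proof.* Let $E$ be a club of $\tau$. If $\gamma=\sup(E\cap\gamma)<\tau$ has cofinality $\mu^+$, then $e_\gamma\cap E$ has order type $\mu^+$. Let $C(\gamma,E)$ be the set of its first $\mu$ elements. The family $\mathcal C(E)$ of all these sets satisfies (a) and (b).

Suppose that no $\mathcal C(E)$ satisfies (c). Choose a decreasing sequence of clubs $\langle E_\varepsilon:\varepsilon<\mu^+\rangle$ such that $E_{\varepsilon+1}$ contains no member of $\mathcal C(E_\varepsilon)$. As $\mu^+<\tau$, the intersection $E$ of these clubs is a club. Take $\gamma=\sup(E\cap\gamma)<\tau$ of cofinality $\mu^+$, and let $\delta=\sup C(\gamma,E)$.

Since $\delta<\gamma$, the set $e_\gamma\cap\delta$ has cardinality $\le\mu$. So for some $\varepsilon<\mu^+$,
$$e_\gamma\cap\delta\cap E_\varepsilon=e_\gamma\cap\delta\cap E=C(\gamma,E).$$
Then $C(\gamma,E_\varepsilon)=C(\gamma,E)\subseteq E_{\varepsilon+1}$, a contradiction. $\square_{1.3}$

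For a set $C$ of ordinals of order type $\mu$, write $C(j)$ for its $j$-th element.

**1.4 Claim.** *Let $\mu^+<\theta=\mathrm{cf}(\theta)$, and let $\mathcal C$ be given by 1.3 for $\tau=\theta$. For $C\in\mathcal C$ let $d_C:\theta\to\mu$ have the value $j$ on the interval $[C(j),C(j+1))$, and the value $0$ outside these intervals.*

*If $\langle W^\ell_v:v<\theta\rangle$, for $\ell<\ell^*$, are fewer than $\theta$ many $\mu$-systems in $\theta$, then for some $C\in\mathcal C$,*
$$\ell<\ell^*,\ \ j<\mu,\ \ w\in W^\ell_{C(j)}\quad\Longrightarrow\quad d_C(w)=j .$$
*In particular $\mathrm{Lab}(\theta,\mu)$ holds.*

*Proof.* Each $W^\ell_v$ is bounded in $\theta$, and for a given $\ell$ each $w<\theta$ lies in at most one $W^\ell_v$. So there is a club $E_\ell$ of ordinals $\delta<\theta$ such that
$$v<\delta\Rightarrow W^\ell_v\subseteq\delta,\qquad\quad v\ge\delta\Rightarrow W^\ell_v\cap\delta=\emptyset .$$
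Choose $C\in\mathcal C$ contained in $\bigcap_{\ell<\ell^*}E_\ell$. Then $W^\ell_{C(j)}\subseteq[C(j),C(j+1))$.

For the last sentence take $V=\theta$, let $\mathcal F$ consist of the increasing enumerations of the members of $\mathcal C$, and let $\mathcal D=\{d_C:C\in\mathcal C\}$. $\square_{1.4}$

We turn to singular cardinals.

**1.5 Claim.** *Let $\mu^+<\tau=\mathrm{cf}(\lambda)<\lambda$. Let $\langle\lambda_i:i<\tau\rangle$ be an increasing continuous sequence of cardinals with limit $\lambda$ and with $\lambda_0>\tau$. Then there are a family $\mathcal C$ of at most $\tau$ subsets of $\tau$ of order type $\mu$, and sets $F_C\subseteq\prod_{i\in C}\lambda_i^+$ for $C\in\mathcal C$, such that:*

*(a) each club of $\tau$ contains a member of $\mathcal C$;*

*(b) $|F_C|<\lambda$ for each $C\in\mathcal C$;*

*(c) for every $g_0\in\prod_{i<\tau}\lambda_i^+$ there is $g\in\prod_{i<\tau}\lambda_i^+$, everywhere larger than $g_0$, such that $g\restriction C\in F_C$ for all $C\in\mathcal C$.*

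*Proof.* Let $\gamma<\tau$ have cofinality $\mu^+$. Then $\lambda_\gamma$ is singular of cofinality $\mu^+$, and $\{\lambda_i:i<\gamma\}$ is a club of it. By 1.2(1) we can choose a club $e_\gamma$ of $\gamma$, of order type $\mu^+$, such that
$$\max\mathrm{pcf}\{\lambda_i^+:i\in e_\gamma\}\le\lambda_\gamma^+<\lambda .$$
Let $\mathcal C$ be given by 1.3 for these clubs, so (a) holds.

For $C\in\mathcal C$ put $\mathfrak a_C=\{\lambda_i^+:i\in C\}$. By 1.3(b) we have $\max\mathrm{pcf}(\mathfrak a_C)<\lambda$. Let $\kappa=\tau^+$, so that $|\mathfrak a_C|<\kappa<\min\mathfrak a_C$. Let $F_C$ be the family $F_{\mathfrak a_C}$ of 1.2(2), with its coordinates indexed by $C$. This gives (b).

For (c), take a $\kappa$-presentable $M$ to which $g_0$, $\mathcal C$ and $\langle\lambda_i:i<\tau\rangle$ belong, and let $g(i)=\sup(M\cap\lambda_i^+)$. As $|M|=\kappa<\lambda_i^+$, we have $g(i)<\lambda_i^+$. As $\tau\subseteq M$, we have $g_0(i)+1\in M$, so $g_0(i)<g(i)$. Also $\mathcal C\subseteq M$, because $|\mathcal C|\le\tau$. Hence for every $C\in\mathcal C$ we have $\mathfrak a_C\in M$, and so $g\restriction C\in F_C$. $\square_{1.5}$

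**1.6 Theorem.** *If $\mu^+<\mathrm{cf}(\lambda)$, then $\mathrm{Lab}(\lambda,\mu)$ holds.*

*Proof.* By 1.4 we may assume that $\lambda$ is singular. Let $\tau$, $\lambda_i$, $\mathcal C$ and $F_C$ be as in 1.5, and put
$$V=\{(i,\alpha):i<\tau,\ \alpha<\lambda_i^+\}.$$
For $C\in\mathcal C$ and $u\in F_C$ define $x_{C,u}\in{}^\mu V$ by
$$x_{C,u}(j)=\bigl(C(j),\,u(C(j))\bigr).$$
Let $d^C:\lambda\to\mu$ have the value $j$ on $[\lambda_{C(j)},\lambda_{C(j+1)})$, and the value $0$ outside these intervals. Let $\mathcal F$ be the set of all $x_{C,u}$, and let $\mathcal D$ be the set of all $d^C$. Both have cardinality $\le\lambda$.

Now let $\langle W_v:v\in V\rangle$ be a $\mu$-system in $\lambda$.

$(*)_1$ There is $g_0\in\prod_{i<\tau}\lambda_i^+$ such that $W_{(i,\alpha)}\cap\lambda_i=\emptyset$ whenever $g_0(i)<\alpha<\lambda_i^+$.

[Why? The sets $W_{(i,\alpha)}$ are pairwise disjoint, so at most $\lambda_i$ of them meet $\lambda_i$.]

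Let $g$ be given by 1.5(c) for this $g_0$.

$(*)_2$ The set $E=\{\delta<\tau: W_{(i,g(i))}\subseteq\lambda_\delta\text{ for all }i<\delta\}$ is a club of $\tau$.

[Why? Each $W_{(i,g(i))}$ has cardinality $\le\mu<\mathrm{cf}(\lambda)$, so it is bounded in $\lambda$.]

Choose $C\in\mathcal C$ with $C\subseteq E$. Although $C$ is chosen after $g$, clause 1.5(c) ensures that $u=g\restriction C$ belongs to $F_C$. By $(*)_1$ and $(*)_2$, for every $j<\mu$,
$$W_{x_{C,u}(j)}\subseteq[\lambda_{C(j)},\lambda_{C(j+1)}).$$
So $x_{C,u}$ and $d^C$ are as required. $\square_{1.6}$

## §2 Non-existence of universals among torsion free groups and separable $p$-groups

The three classes can be treated together. We add limits of sequences of differences of generators, as in [Sh:622, §3]. Given an embedding, we choose the differences so that their images have disjoint supports. The image of the limit then confines all these images to a set of size at most $2^{\aleph_0}$.

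**2.1 Definition.** Let $\mathfrak K^{\rm h}$ be the class of groups $G$ with $\bigcap_{m\ge1}mG=\{0\}$, that is, the groups which are Hausdorff in the $\mathbb Z$-adic topology.

The $p$-groups in $\mathfrak K^{\rm h}$ are exactly the members of $\mathfrak K^{{\rm rs}(p)}$. In a torsion free group $\bigcap_m mG$ is divisible, so the torsion free groups in $\mathfrak K^{\rm h}$ are exactly the members of $\mathfrak K^{\rm rtf}$. These include the $\aleph_1$-free groups.

**2.2 Fact.** For $G\in\mathfrak K^{\rm h}$ there are homomorphisms $\pi_\gamma$, for $\gamma\in\Gamma$, from $G$ to finite cyclic groups such that:

(a) for $y\in G$, the set $\mathrm{supp}(y)=\{\gamma:\pi_\gamma(y)\ne0\}$ is countable, and is empty only if $y=0$;

(b) for countable $s\subseteq\Gamma$, the map $y\mapsto\langle\pi_\gamma(y):\gamma\in s\rangle$ has at most $2^{\aleph_0}$ values;

(c) for $y\in G$, the set $c\ell(y)=\{w\in G:\mathrm{supp}(w)\subseteq\mathrm{supp}(y)\}$ has cardinality $\le2^{\aleph_0}$.

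*Proof.* Each $G/mG$ is bounded, hence a direct sum of finite cyclic groups [Fu, 17.2]. Take the coordinate maps of these decompositions, for all $m\ge 1$. Then (a) and (b) are clear. By (a), a member of $c\ell(y)$ is determined by its coordinates in $\mathrm{supp}(y)$, so (c) follows from (b). $\square_{2.2}$

We fix such homomorphisms for each $G$ under discussion.

**2.3 Definition.** Assume $2^{\aleph_0}<\mu<\lambda$, $|V|=\lambda$, $\mathcal F\subseteq{}^\mu V$ and $|\mathcal F|\le\lambda$. Let $\partial=(2^{\aleph_0})^+$, so that $\partial^{\aleph_0}=\partial\le\mu$. For $k<\omega$ we define an integer $t_k$ and a group $B_k$, with generators $e^k_{v,\xi}$ for $v\in V$ and $\xi<\partial$, in one of two ways:

$(\alpha)$ $t_k=k!$, and $B_k$ is free on these generators;

$(\beta)$ $t_k=p^k$, and $B_k$ is the direct sum of the cyclic groups $\langle e^k_{v,\xi}\rangle$, each of order $p^{k+1}$.

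For $A\subseteq{}^\omega\mu$ with $|A|\le\lambda$, let $H_A$ be the subgroup of $\prod_kB_k$ generated by $\bigoplus_kB_k$ and the elements
$$y^{\,n}_{x,a,\bar\xi,\bar\zeta}=\sum_{k\ge n}\frac{t_k}{t_n}\Bigl(e^k_{x(a(k)),\xi_k}-e^k_{x(a(k)),\zeta_k}\Bigr),$$
where $n<\omega$, $x\in\mathcal F$, $a\in A$ and $\bar\xi,\bar\zeta\in{}^\omega\partial$. The sum denotes the member of $\prod_kB_k$ with the indicated coordinates.

Clearly $|H_A|=\lambda$. In version $(\alpha)$, $H_A$ embeds into a direct product of copies of $\mathbb Z$, so it is $\aleph_1$-free [Fu, 19.2]. In version $(\beta)$, the displayed element is annihilated by $p^{n+1}$, and $\bigcap_np^n\prod_kB_k=\{0\}$. So in that version $H_A\in\mathfrak K^{{\rm rs}(p)}_\lambda$.

The next two claims apply to both versions.

**2.4 Claim.** *Let $h$ embed $H_A$ into $G\in\mathfrak K^{\rm h}$. For $v\in V$ put*
$$W_v=\bigl\{h\bigl(t_k(e^k_{v,\xi}-e^k_{v,\zeta})\bigr):k<\omega\text{ and }\xi,\zeta<\partial\text{ are distinct}\bigr\}.$$

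*1) $\langle W_v:v\in V\rangle$ is a $\mu$-system in $G$.*

*2) For every $x\in\mathcal F$ and $a\in A$ there is $y\in G$ such that $c\ell(y)$ meets $W_{x(a(k))}$ for every $k<\omega$.*

*Proof.* 1) We have $|W_v|\le\partial\le\mu$. In both versions $t_ke^k_{v,\xi}\ne0$, so differences belonging to distinct $v$ are distinct elements of $H_A$. Since $h$ is one to one, the sets $W_v$ are pairwise disjoint.

2) Write $v_k=x(a(k))$. By induction on $k$ we choose distinct $\xi_k,\zeta_k<\partial$ such that the elements
$$w_k=h\bigl(t_k(e^k_{v_k,\xi_k}-e^k_{v_k,\zeta_k})\bigr)\in W_{v_k}$$
have pairwise disjoint supports. At stage $k$ the set $s=\bigcup_{l<k}\mathrm{supp}(w_l)$ is countable. By 2.2(b), two of the $\partial$ elements $h(t_ke^k_{v_k,\xi})$ have the same coordinates on $s$. Let $\xi_k,\zeta_k$ be their indices.

Let $y_n=h(y^{\,n}_{x,a,\bar\xi,\bar\zeta})$ and $y=y_0$. As $t_0=1$, for every $n$ we have
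$$y=\sum_{l<n}w_l+t_ny_n .$$
Fix $k$ and $\gamma\in\mathrm{supp}(w_k)$. The range of $\pi_\gamma\circ h$ is a finite group, and in version $(\beta)$ it is a $p$-group. So it is annihilated by $t_n$ for some $n>k$. For this $n$,
$$\pi_\gamma(y)=\sum_{l<n}\pi_\gamma(w_l)=\pi_\gamma(w_k)\ne0 .$$
Thus $\mathrm{supp}(w_k)\subseteq\mathrm{supp}(y)$, that is, $w_k\in c\ell(y)$. $\square_{2.4}$

**2.5 Claim.** *Assume $2^{\aleph_0}<\mu<\lambda$, and let $V,\mathcal F,\mathcal D$ witness $\mathrm{Lab}(\lambda,\mu)$. Then for every $G\in\mathfrak K^{\rm h}_\lambda$ there is a set $\mathrm{Inv}(G)\subseteq{}^\omega\mu$ of cardinality $\le\lambda$ such that*

$\boxtimes$ *if $H_A$ embeds into $G$, then $A\subseteq\mathrm{Inv}(G)$.*

*Proof.* We may assume that the set of elements of $G$ is $\lambda$. Let
$$\mathrm{Inv}(G)=\bigl\{a\in{}^\omega\mu:\ \mathrm{Rang}(a)\subseteq d[c\ell(y)]\text{ for some }y\in G\text{ and }d\in\mathcal D\bigr\}.$$
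By 2.2(c), each pair $(y,d)$ contributes at most $(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$ sequences. So $|\mathrm{Inv}(G)|\le\lambda$.

Let $h$ embed $H_A$ into $G$, and let $a\in A$. Take $x\in\mathcal F$ and $d\in\mathcal D$ as in 1.1(2) for the $\mu$-system of 2.4. By 2.4(2) there are $y\in G$ and elements $w_k\in c\ell(y)\cap W_{x(a(k))}$ for $k<\omega$. Then $d(w_k)=a(k)$ for every $k$, so $a\in\mathrm{Inv}(G)$. $\square_{2.5}$

**2.6 Conclusion.** *Assume $\mu^+<\mathrm{cf}(\lambda)$ and $2^{\aleph_0}\le\lambda<\mu^{\aleph_0}$. Let $\Lambda=\mathrm{cf}([\lambda^{\aleph_0}]^\lambda,\subseteq)$, so $\Lambda\ge\lambda^{\aleph_0}>\lambda$.*

*1) Given fewer than $\Lambda$ groups in $\mathfrak K^{\rm h}_\lambda$, there are an $\aleph_1$-free group and a reduced separable $p$-group, both of cardinality $\lambda$, which embed into none of them.*

*2) $\mathrm{univ}(\mathfrak K^{\rm rtf}_\lambda)=\mathrm{univ}(\mathfrak K^{{\rm rs}(p)}_\lambda)=\Lambda\le\mathrm{univ}(\mathfrak K^{\aleph_1\text{-free}}_\lambda)$.*

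*Proof.* 1) Since $(2^{\aleph_0})^{\aleph_0}\le\lambda<\mu^{\aleph_0}$, we have $2^{\aleph_0}<\mu$. Also $\mu^{\aleph_0}=\lambda^{\aleph_0}$. By 1.6 we can apply 2.5.

The sets $\mathrm{Inv}(G)$, for the given groups $G$, are fewer than $\Lambda$ subsets of ${}^\omega\mu$, each of cardinality $\le\lambda$. So some $A\subseteq{}^\omega\mu$ of cardinality $\lambda$ is contained in none of them. The two versions of $H_A$ are as required.

2) Part (1) gives the lower bounds. For the upper bounds, let $\mathfrak K$ be $\mathfrak K^{\rm rtf}$ or $\mathfrak K^{{\rm rs}(p)}$. In every cardinal $\sigma=\sigma^{\aleph_0}$ there is a member of $\mathfrak K_\sigma$ into which all members of $\mathfrak K$ of cardinality $\le\sigma$ embed [KjSh:455, §3]. Let $G^*$ be such a group for $\sigma=\lambda^{\aleph_0}$.

Take a cofinal family of $\Lambda$ subsets of $G^*$ of cardinality $\lambda$. The subgroups which they generate belong to $\mathfrak K_\lambda$, and every member of $\mathfrak K_\lambda$ embeds into one of them. $\square_{2.6}$

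**2.7 Conclusion.** *If $\mu^+<\mathrm{cf}(\lambda)$ and $\lambda<\mu^{\aleph_0}$, then $\mathfrak K^{\rm rtf}_\lambda$ has no universal member.*

*Proof.* If $\lambda\ge2^{\aleph_0}$, use 2.6. Otherwise $\aleph_0<\lambda<2^{\aleph_0}$, and for such $\lambda$ the statement is [Sh:622, 1.2]. $\square_{2.7}$

**2.8 Remark.** The set $\mathrm{Inv}(G)$ is a version of the invariants of [KjSh:455]. Comparing embeddability with inclusion of sets of invariants, as in 2.6(1), is an idea of Kojman [Kj].

## §3 Singular cardinals of small cofinality

When $\mathrm{cf}(\lambda)\le\mu^+$ the filtration of $\lambda$ is too short for 1.3. We give two sufficient conditions which apply to every cofinality. The first makes no reference to pcf theory.

**3.1 Claim.** *Assume $\mu^+<\mathrm{cf}(\theta)$ and $\theta<\lambda$. Suppose that there are $\lambda$ unbounded subsets of $\theta^+$ whose pairwise intersections are bounded. Then $\mathrm{Lab}(\lambda,\mu)$ holds.*

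*Proof.* Let the sets be $S_w$, for $w<\lambda$, and let $S_w(i)$ be the $i$-th element of $S_w$. For $\beta<\theta^+$ fix a one to one map $c_\beta:\beta\to\theta$. For $i,\beta<\theta^+$ define $q_{i,\beta}:\lambda\to\theta$ by $q_{i,\beta}(w)=c_\beta(S_w(i))$ if $S_w(i)<\beta$, and $q_{i,\beta}(w)=0$ otherwise.

$(*)$ For each $R\in[\lambda]^{\le\theta}$, some $q_{i,\beta}$ is one to one on $R$.

[Why? Choose $i<\theta^+$ above all the sets $S_w\cap S_{w'}$, for distinct $w,w'\in R$. As $S_w(i)\ge i$, the ordinals $S_w(i)$, for $w\in R$, are distinct. Choose $\beta$ above all of them.]

By 1.6 there are $V_0,\mathcal F,\mathcal D_0$ witnessing $\mathrm{Lab}(\theta,\mu)$. Let $V\supseteq V_0$ have cardinality $\lambda$, and let $\mathcal D$ consist of the maps $d\circ q_{i,\beta}$ with $d\in\mathcal D_0$.

Given a $\mu$-system $\langle W_v:v\in V\rangle$ in $\lambda$, choose $q=q_{i,\beta}$ one to one on $\bigcup_{v\in V_0}W_v$. Then $\langle q[W_v]:v\in V_0\rangle$ is a $\mu$-system in $\theta$. If $x\in\mathcal F$ and $d\in\mathcal D_0$ work for it, then $x$ and $d\circ q$ work for the given system. $\square_{3.1}$

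The second condition is the covering argument of Kojman and Shelah, which we include in order to state precisely what is left open.

**3.2 Claim.** *Assume $2^{\aleph_0}<\mu$ and $\mu^+<\theta=\mathrm{cf}(\theta)<\lambda$. Then $V$ and $\mathcal F$ in 2.3 can be chosen so that every $G\in\mathfrak K^{\rm h}_\lambda$ has a set $\mathrm{Inv}(G)\subseteq{}^\omega\mu$ which satisfies $\boxtimes$ of 2.5 and has cardinality $\le\lambda+\mathrm{cov}(\lambda,\theta^+,\theta^+,\theta)$.*

*Proof.* Let $\mathcal C$ and $d_C$ be as in 1.4. Let $V=\lambda$, and let $\mathcal F$ consist of the increasing enumerations of the members of $\mathcal C$.

Given $G$, let $\mathcal P\subseteq[G]^{\le\theta}$ witness the covering number. For $b\in\mathcal P$ put $b^*=\bigcup_{y\in b}c\ell(y)$, and fix a one to one map $q_b:b^*\to\theta$. Let $\mathrm{Inv}(G)$ be the set of $a\in{}^\omega\mu$ such that
$$\mathrm{Rang}(a)\subseteq(d_C\circ q_b)[c\ell(y)]\quad\text{for some }C\in\mathcal C,\ b\in\mathcal P,\ y\in b .$$
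By 2.2(c) this set has the required size.

Let $h$ embed $H_A$ into $G$, let $a\in A$, and let $W_v$ be as in 2.4. For each $C\in\mathcal C$ choose $y_C\in G$ such that $c\ell(y_C)$ meets $W_{C(a(k))}$ for every $k$. Cover $\{y_C:C\in\mathcal C\}$ by sets $b_\ell\in\mathcal P$, for $\ell<\ell^*$, where $\ell^*<\theta$.

Apply 1.4 to the systems $\langle q_{b_\ell}[W_v\cap b^*_\ell]:v<\theta\rangle$ to get $C\in\mathcal C$, and take $\ell$ with $y_C\in b_\ell$. If $w\in c\ell(y_C)\cap W_{C(a(k))}$, then $d_C(q_{b_\ell}(w))=a(k)$. So $a\in\mathrm{Inv}(G)$. $\square_{3.2}$

**3.3 Conclusion.** *Assume $2^{\aleph_0}+\mu^+<\lambda<\mu^{\aleph_0}$. Suppose that one of $\mathfrak K^{\rm rtf}_\lambda$, $\mathfrak K^{{\rm rs}(p)}_\lambda$, $\mathfrak K^{\aleph_1\text{-free}}_\lambda$ has a universal member. Then:*

*(a) $\mathrm{cf}(\lambda)\le\mu^+$;*

*(b) if $\theta<\lambda$ and $\mathrm{cf}(\theta)>\mu^+$, then there is no family of $\lambda$ unbounded subsets of $\theta^+$ with pairwise bounded intersections;*

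*(c) $\mathrm{cov}(\lambda,\theta^+,\theta^+,\theta)\ge\mu^{\aleph_0}$ for every regular $\theta\in(\mu^+,\lambda)$;*

*(d) $\lambda=\aleph_\lambda$.*

*Proof.* As before, $2^{\aleph_0}<\mu$. A universal group $G$ embeds the appropriate version of $H_{\{a\}}$ for every $a\in{}^\omega\mu$. So any set $\mathrm{Inv}(G)$ satisfying $\boxtimes$ has cardinality $\mu^{\aleph_0}$. Hence (a) follows from 1.6 and 2.5, (b) from 3.1 and 2.5, and (c) from 3.2.

For (d), suppose $\lambda=\aleph_\delta$ with $\delta<\lambda$. By (a), $\lambda$ is singular, so there is a regular $\theta$ with $\mu^++|\delta|<\theta<\lambda$. No cardinal $\sigma\in(\theta,\lambda]$ has cofinality $\theta$. So for such $\sigma$, each member of $[\sigma]^{\le\theta}$ is a union of fewer than $\theta$ bounded subsets of $\sigma$. Induction on the cardinals $\sigma\in[\theta,\lambda]$ now gives $\mathrm{cov}(\sigma,\theta^+,\theta^+,\theta)\le\sigma$. For $\sigma=\lambda$ this contradicts (c). $\square_{3.3}$

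**3.4 Concluding Remark.** We do not know whether a universal group can exist in a cardinal satisfying (a)–(d). This is the part of Case 4 which remains open.
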